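\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the quantitative Talenti comparison result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantitative form of Talenti's comparison theorem due to Amato, Barbato, Masiello and Paoli. The proof relies on no earlier stability theorem: its main tools are a slicing argument for the torsion function and the maximum principle. It gives explicit exponents, and the sharp one for the asymmetry of the domain.
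\end{abstract}

\section{Introduction}

Schwarz symmetrization reduces many estimates for elliptic equations to a computation on the ball. The model result is due to Talenti \cite{talenti}. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, let $f\in L^2(\Omega)$ be non-negative, and let $u$ and $v$ be the weak solutions of
\begin{equation}\label{problems}
\begin{cases}-\Delta u=f&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}-\Delta v=f^\sharp&\text{in }\Omega^\sharp,\\ v=0&\text{on }\partial\Omega^\sharp.\end{cases}
\end{equation}
Here $\Omega^\sharp$ is the centered ball of measure $|\Omega|$, and $f^\sharp$ is the Schwarz rearrangement of $f$. Then
\begin{equation}\label{tal}
u^\sharp\le v\qquad\text{in }\Omega^\sharp.
\end{equation}
For constant $f$, this contains the Saint-Venant inequality for the torsional rigidity. Other applications and extensions are described in \cite{kesavan}.

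Alvino, Lions and Trombetti \cite{ALT} showed that, if $f\not\equiv0$, equality in \eqref{tal} forces $\Omega$, $u$ and $f$ to be translates of $\Omega^\sharp$, $u^\sharp$ and $f^\sharp$. One may then ask for a stable version of this fact, in which the distance of $\Omega$ from a ball is measured by the Fraenkel asymmetry
\[
\alpha(\Omega)=\min_{x_0\in\R^n}\frac{|\Omega\triangle(x_0+\Omega^\sharp)|}{|\Omega|}.
\]
The case $f\equiv1$ was treated by Kim \cite{kim}. The general answer is the following theorem of Amato, Barbato, Masiello and Paoli \cite[Theorem 1.1]{ABMP}, which we state with the exponents and constants given by our proof.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded open set, let $f\in L^2(\Omega)$ be non-negative and not identically zero, and let $u,v$ solve \eqref{problems}. Then
\[
C_1\alpha^3(\Omega)+C_2\inf_{x_0\in\R^n}\norm{u-u^\sharp(\cdot+x_0)}_{L^1(\R^n)}^{\theta_1}
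+C_3\inf_{x_0\in\R^n}\norm{f-f^\sharp(\cdot+x_0)}_{L^1(\R^n)}^{\theta_2}\le\norm{v-u^\sharp}_{L^\infty(\Omega^\sharp)},
\]
where $\theta_1=\theta_2=12$ and, for a computable constant $c=c(n)>0$,
\[
C_1=c\,|\Omega|^{\frac2n-1}\norm{f^\sharp}_1,\qquad
C_2=\frac{C_1}{\big(|\Omega|^{\frac12+\frac2n}\norm{f^\sharp}_2\big)^{12}},\qquad
C_3=\frac{C_1}{\big(|\Omega|^{\frac12}\norm{f^\sharp}_2\big)^{12}}.
\]
\end{theorem}

The proof in \cite{ABMP} rests on three stability theorems, for the isoperimetric \cite{FMP}, the P\'olya--Szeg\H o \cite{CEFT} and the Hardy--Littlewood \cite{CF} inequalities. It also needs a study of the set where $|\nabla u^\sharp|$ is small. More recently, following the special cases in \cite{AL}, Acampora, Lamboley and Mazari-Fouquer \cite{ALM} obtained the sharp exponent $2$ for both $\Omega$ and $f$ when $f$ is bounded. Their constant depends on $\norm f_\infty$ and is not explicit. Their argument builds on the quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}, which was proved through a selection principle and free boundary regularity.

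Our aim is to prove Theorem \ref{main} without any of these results. Apart from basic facts on Sobolev functions and the maximum principle, we assume only \eqref{tal} itself and the classical Hardy--Littlewood inequality.

We work with the scale invariant deficit
\begin{equation}\label{deficit}
\delta=\frac{\norm{v-u^\sharp}_1}{|\Omega|^{\frac2n}\norm f_1}\le\frac{|\Omega|^{1-\frac2n}}{\norm f_1}\,\norm{v-u^\sharp}_\infty.
\end{equation}
We also fix a point $\bar x$ such that each hyperplane $\{x_i=\bar x_i\}$, $i=1,\dots,n$, splits $\Omega$ into two parts of equal measure. The next three theorems, stated under the assumptions of Theorem \ref{main}, show that $\Omega$, $f$ and $u$ are almost symmetric about this one point. The first concerns the domain; $\omega_n$ is the measure of the unit ball.

\begin{theorem}\label{domain}
With $K_1=12n^2(n+2)\,\omega_n^{1/n}$, we have
\[
\alpha(\Omega)\le\frac{|\Omega\triangle(\bar x+\Omega^\sharp)|}{|\Omega|}\le K_1\,\delta^{1/2}.
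\]
\end{theorem}

As in \cite[Section 2.1]{ALM}, we first show that $\delta$ controls the Saint-Venant deficit of $\Omega$. We then prove directly that this deficit controls $\alpha^2(\Omega)$. That statement is the theorem of \cite{BDV}, and Guerra, Machado and Ramos \cite{GMR} have obtained it with a computable constant. To our knowledge, the proof given here is new. We apply the classical Saint-Venant inequality on the hyperplane sections of $\Omega$, and find that each partial derivative of the torsion function is close to a function of \emph{one} variable. A one-dimensional estimate then identifies this function.

The function in question matches the sections of $\Omega$ with those of the ball, and is the first component of the Knothe map \cite{knothe}. Its use is inspired by the transport proofs of the Sobolev \cite{CNV} and of the quantitative isoperimetric \cite{FiMP} inequalities. The final expansion of a square is a truncated form of an identity that is also used in \cite{ALM}, where it is traced to Feldman \cite{feldman}.

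The second result concerns the datum, and the third the solution.

\begin{theorem}\label{datum}
There is a computable constant $K_2=K_2(n)$ such that
\[
\norm{f-f^\sharp(\cdot-\bar x)}_{L^1(\R^n)}\le K_2\,|\Omega|^{\frac12}\norm f_2\,\delta^{1/12}.
\]
\end{theorem}

\begin{theorem}\label{solution}
There is a computable constant $K_3=K_3(n)$ such that
\[
\norm{u-u^\sharp(\cdot-\bar x)}_{L^1(\R^n)}\le K_3\,|\Omega|^{\frac12+\frac2n}\norm f_2\,\delta^{1/12}.
\]
\end{theorem}

Both follow in a few lines from Theorem \ref{domain}, by comparison with a problem posed on the union of $\Omega$ and the ball. We estimate $f$ before $u$, reversing the order of \cite{ABMP}. This is what makes the P\'olya--Szeg\H o inequality unnecessary.

Section \ref{s2} fixes the notation and collects the tools. Theorems \ref{domain}, \ref{datum} and \ref{solution} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. In Section \ref{s6} we deduce Theorem \ref{main} and mention some open problems.

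\section{Notation and preliminary results}\label{s2}

We write $|\cdot|$ for the Lebesgue measure in any dimension, $B_r$ for the centered ball of radius $r$, and $B=B_1$. The solutions, the data and their rearrangements are extended by zero, and integrals with no specified domain are over the whole space. The letter $C$ denotes computable constants depending only on $n$.

\subsection{Rearrangement of functions}

For a measurable function $g\ge0$ with bounded support, $g^\sharp$ is the radial non-increasing function such that $\{g^\sharp>t\}=\{g>t\}^\sharp$ for $t>0$, up to null sets. It has the same $L^p$ norms as $g$. The Hardy--Littlewood inequality (see \cite{kesavan}) states that $\int gh\le\int g^\sharp h^\sharp$ for $g,h\ge0$.

We also use Chebyshev's integral inequality. If $g$ and $h$ are both non-decreasing functions of $x_1$, or both non-increasing functions of $|x|$, then integrating $(g(x)-g(y))(h(x)-h(y))\ge0$ over $E\times E$ gives
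\begin{equation}\label{cheb}
\int_E gh\ge\frac1{|E|}\int_E g\int_E h.
\end{equation}

\subsection{The torsion function}

For a bounded open set $A\subset\R^k$, let $w_A\in H^1_0(A)$ solve $-\Delta w_A=k$. With this normalization, $w_{B_R}=\frac12(R^2-|x|^2)_+$. If $|A|=\omega_kR^k$, then \eqref{tal} gives $w_A^\sharp\le w_{B_R}$, whence
\begin{equation}\label{SV}
0\le w_A\le\frac{R^2}2,\qquad k\int w_A\le k\int w_{B_R}=\int_{B_R}|x|^2=\frac k{k+2}R^2|A|.
\end{equation}
This also holds for $k=1$: then $A$ is a disjoint union of intervals with half-lengths $R_j$ adding up to $R$, and $\int w_A=\frac23\sum R_j^3\le\frac23R^3$.

Expanding $\int|\nabla\psi-\lambda\nabla w_A|^2\ge0$ and using \eqref{SV}, we get the Saint-Venant inequality in the form
\begin{equation}\label{SVvar}
\int_A|\nabla\psi|^2\ge2k\lambda\int_A\psi-\frac k{k+2}(\lambda R)^2|A|\qquad\text{for all }\psi\in H_0^1(A),\ \lambda\in\R.
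\end{equation}
If $A\subset\R^n$ and $z\in H^1_0(A)$ solves $-\Delta z=g$, then testing each equation with the solution of the other gives
\begin{equation}\label{dual}
n\int z=\int g\,w_A.
\end{equation}

The next lemma is a well-known form of the bathtub principle; compare \cite{CF,lemou,AL}.

\begin{lemma}\label{bath}
If $E\subset\R^n$ is measurable and $|E|\le\omega_n$, then
\[
\int_{E^\sharp}w_B-\int_Ew_B\ge\frac{|E\triangle E^\sharp|^2}{8n\omega_n}.
\]
\end{lemma}

\begin{proof}
Let $E^\sharp=B_r$ and $m=|B_r\setminus E|=|E\setminus B_r|$. Since $w_B\le\frac12(1-r^2)$ outside $B_r$, the left-hand side is at least $\int_{B_r\setminus E}\frac12(r^2-|x|^2)$. As $r\le1$ and $n\ge2$, the part of $B_r$ where this integrand is at most $s$ has measure $\omega_n\big(r^n-(r^2-2s)_+^{n/2}\big)\le n\omega_ns$. Hence the integral is at least $\int_0^\infty(m-n\omega_ns)_+\,ds=m^2/(2n\omega_n)$.
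\end{proof}

\subsection{Rescaling properties}

Theorems \ref{domain}--\ref{solution} are invariant under translations and under the change of $\Omega$, $f$, $u$ into $\ell\Omega$, $\kappa f(\cdot/\ell)$, $\kappa\ell^2u(\cdot/\ell)$, with $\ell,\kappa>0$. In Sections \ref{s3}--\ref{s5} we therefore assume
\[
\Omega^\sharp=B,\qquad\bar x=0,\qquad\norm f_2=1.
\]
We write $w=w_\Omega$, so that $0\le w\le\frac12$ and $\int|\nabla w|^2=n\int w$. The Saint-Venant deficit of $\Omega$ is
\[
D=n\int(w_B-w)=\int_B|x|^2-n\int w\ge0.
\]
By \eqref{tal} and \eqref{dual},
\begin{equation}\label{L1}
n\norm{v-u^\sharp}_1=n\int v-n\int u=\int f^\sharp w_B-\int fw.
\end{equation}
The right-hand side is at most $\frac12\norm f_1$, so $\delta\le C$. Hence $\delta^a\le C\delta^b$ for $0\le b\le a\le1$, which we use without further comment.

\section{Proof of Theorem \ref{domain}}\label{s3}

We begin with the reduction to the torsion problem, for which we follow \cite[Section 2.1]{ALM}.

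\begin{lemma}\label{reduction}
We have $D\le n^2\omega_n^{1+2/n}\,\delta$.
\end{lemma}

\begin{proof}
The function $w_B-w^\sharp$ is radially non-increasing in $B$. Indeed, let $0<r<s<1$ and $t=w^\sharp(s)$. The open set $\{w>t\}$ has measure at most $|B_s|$, and its torsion function is $(w-t)_+$. So \eqref{tal}, applied on this set, gives $w^\sharp(r)-w^\sharp(s)\le\frac12(s^2-r^2)=w_B(r)-w_B(s)$.

Now \eqref{L1}, the Hardy--Littlewood inequality and \eqref{cheb} yield
\[
n\norm{v-u^\sharp}_1\ge\int_Bf^\sharp(w_B-w^\sharp)\ge\frac{\norm f_1}{\omega_n}\int_B(w_B-w^\sharp)=\frac{\norm f_1}{n\omega_n}\,D.\qedhere
\]
\end{proof}

It remains to bound $|\Omega\triangle B|^2$ by $D$. Write $x=(x_1,x')$, and let
\[
\Omega_t=\{x':(t,x')\in\Omega\},\qquad a(t)=|\Omega_t|,\qquad b(s)=\omega_{n-1}(1-s^2)^{\frac{n-1}2}.
\]
Thus $a$ and $b$ are the measures of the sections of $\Omega$ and of $B$. Define $\tau:\R\to[-1,1]$ by
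\[
\int_{-\infty}^ta=\int_{-1}^{\tau(t)}b.
\]
The function $\tau$ is continuous and non-decreasing, and $\tau(0)=0$ because $\bar x=0$. It is locally Lipschitz on the interval $\{|\tau|<1\}$ and constant on each of the two remaining half-lines, so it is absolutely continuous. Moreover $b(\tau)\tau'=a$ almost everywhere, and therefore
\begin{equation}\label{push}
\int_\Omega\varphi(\tau(x_1))\,dx=\int_B\varphi(x_1)\,dx\qquad\text{for every continuous }\varphi.
\end{equation}

From now on we regard functions of $t$ as functions of $x_1$ on $\R^n$. Since $w\in H^1(\R^n)$ is bounded and has compact support, integration by parts along lines gives $\int_\Omega\varphi\,\partial_1w=-\int_\Omega\varphi'w$ for every absolutely continuous $\varphi=\varphi(x_1)$.

\begin{lemma}\label{slicing}
With $\sigma=|\sqrt{\tau'}-1|$, we have
\[
\int_\Omega(\partial_1w+\tau)^2+2\int_\Omega w\,\sigma^2\le D.
\]
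\end{lemma}

\begin{proof}
Approximating $w$ by functions in $C_c^\infty(\Omega)$ and using Fubini's theorem, we see that $w(t,\cdot)\in H^1_0(\Omega_t)$ for almost every $t$. For almost every $t$ with $\Omega_t\ne\emptyset$ we have $\tau'(t)>0$, and we apply \eqref{SVvar} on $\Omega_t$ with
\[
k=n-1,\qquad\lambda=\tau'(t)^{-\frac1{n-1}}.
\]
Since $\omega_{n-1}(\lambda R)^{n-1}=a/\tau'=b(\tau)$, we have $(\lambda R)^2=1-\tau^2$. Integrating in $t$ and using \eqref{push}, we obtain
\[
\int_\Omega|\nabla_{x'}w|^2\ge2(n-1)\int_\Omega\lambda w-\frac{n-1}{n+1}\int_B(1-x_1^2)=2(n-1)\int_\Omega\lambda w-\int_B|x'|^2,
\]
where the equality holds because each $x_i^2$ has mean $\frac1{n+2}$ on $B$. In the remaining direction, an integration by parts and \eqref{push} give
\[
\int_\Omega(\partial_1w)^2=\int_\Omega(\partial_1w+\tau)^2+2\int_\Omega\tau'w-\int_Bx_1^2.
\]
Adding the two relations, we find
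\[
n\int_\Omega w\ge\int_\Omega(\partial_1w+\tau)^2+2\int_\Omega\big(\tau'+(n-1)\lambda\big)w-\int_B|x|^2.
\]
The $n+1$ numbers $\sqrt{\tau'},\sqrt{\tau'},\lambda,\dots,\lambda$ have product $1$, so their sum is at least $n+1$. Equivalently, $\tau'+(n-1)\lambda\ge n+\sigma^2$, and the claim follows.
\end{proof}

The second term in Lemma \ref{slicing} says that $\tau'$ is close to $1$, but only with the weight $w$. The first term allows us to remove this weight. Let $p(t)=\max\{-1,\min\{t,1\}\}$.

\begin{lemma}\label{oned}
For every $i=1,\dots,n$, we have $\norm{\partial_iw+p(x_i)}_{L^2(\Omega)}\le6(n+2)\sqrt D$.
\end{lemma}

\begin{proof}
After a permutation of the coordinates we may take $i=1$. Set
\[
\rho(t)=\min\Big\{1,\int_0^t|\tau'-1|\Big\}\quad\text{for }t\ge0,\qquad\rho(t)=0\quad\text{for }t<0,
\]
and let $N=\norm\rho_{L^2(\Omega)}$. Then $0\le\rho\le1$ and $0\le\rho'\le|\tau'-1|\le2\sigma+\sigma^2$. For $t\ge0$, both $p(t)$ and $\tau(t)$ lie in $[0,1]$, and $|p(t)-\tau(t)|\le|t-\tau(t)|$. Since $\tau(0)=0$, it follows that
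\begin{equation}\label{major}
|p-\tau|\le\rho\qquad\text{on }[0,\infty).
\end{equation}

By \eqref{push}, the mean of $\tau$ on $\Omega\cap\{x_1>0\}$ equals the mean of $|x_1|$ on $B$, which is at least $\frac1{n+2}$. Both $\tau$ and $\rho^2$ are non-decreasing. So \eqref{cheb} on $\Omega\cap\{x_1>0\}$ and an integration by parts give
\begin{align*}
\frac{N^2}{n+2}\le\int_\Omega\tau\rho^2&=\int_\Omega(\partial_1w+\tau)\rho^2+2\int_\Omega w\rho\rho'\\
&\le\int_\Omega|\partial_1w+\tau|\,\rho+4\int_\Omega w\rho\,\sigma+2\int_\Omega w\,\sigma^2\\
&\le N\sqrt D+2N\sqrt D+D.
\end{align*}
In the last line we used the Cauchy--Schwarz inequality, Lemma \ref{slicing} and $2w\le1$. Hence $N\le4(n+2)\sqrt D$.

By \eqref{major}, this bounds the $L^2$ norm of $p-\tau$ on $\Omega\cap\{x_1>0\}$. Reflecting $\Omega$ in $\{x_1=0\}$ gives the same bound on $\Omega\cap\{x_1<0\}$. Using Lemma \ref{slicing} once more, we conclude that
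\[
\norm{\partial_1w+p(x_1)}_{L^2(\Omega)}\le\big(1+4\sqrt2\,(n+2)\big)\sqrt D\le6(n+2)\sqrt D.\qedhere
\]
\end{proof}

\begin{prop}\label{quantSV}
We have $|\Omega\triangle B|^2\le144\,n^2(n+2)^2\omega_n\,D$.
\end{prop}

\begin{proof}
The Lipschitz vector field $X(x)=(p(x_1),\dots,p(x_n))$ satisfies
\[
\dive X\le n,\qquad|X|^2\ge\min\{|x|^2,1\}=1-2w_B.
\]
Also, $n\int w\le\int_B|x|^2=\int_B(1-2w_B)$ by \eqref{SV}. Therefore Lemma \ref{oned} gives
\begin{align*}
36n(n+2)^2D\ge\int_\Omega|\nabla w+X|^2&=n\int_\Omega w-2\int_\Omega w\dive X+\int_\Omega|X|^2\\
&\ge\int_\Omega(1-2w_B)-n\int_\Omega w\ \ge\ 2\Big(\int_Bw_B-\int_\Omega w_B\Big).
\end{align*}
By Lemma \ref{bath}, the last quantity is at least $|\Omega\triangle B|^2/(4n\omega_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Proposition \ref{quantSV} and Lemma \ref{reduction} give $|\Omega\triangle B|^2\le K_1^2\omega_n^2\,\delta$.
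\end{proof}

\section{Proof of Theorem \ref{datum}}\label{s4}

Let $W=w_{\Omega\cup B}$. By the maximum principle, $W\ge w$ and $W\ge w_B$.

\begin{lemma}\label{union}
We have $W\le1$ and $\norm{W-w}_2+\norm{W-w_B}_2\le C\delta^{1/4}$.
\end{lemma}

\begin{proof}
Write $|\Omega\cup B|=(1+\beta)\omega_n$. Then $\beta\le1$, and $\beta\le C\delta^{1/2}$ by Theorem \ref{domain}. From \eqref{SV} we get $W\le\frac12(1+\beta)^{2/n}\le1$ and
\[
\int W\le(1+\beta)^{1+\frac2n}\int w_B\le(1+3\beta)\int w_B.
\]
Consequently, by Lemma \ref{reduction},
\[
\int(W-w_B)\le\int(W-w)\le3\beta\int w_B+\frac Dn\le C\delta^{1/2}.
\]
Both integrands take values in $[0,1]$, so their squares satisfy the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{datum}]
Let $d(t)=|\{f>t\}\triangle\{f^\sharp>t\}|$. We apply Lemma \ref{bath} to each set $\{f>t\}$ and integrate in $t$. Then \eqref{L1} and Lemma \ref{union} give
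\begin{align*}
\frac1{8n\omega_n}\int_0^\infty d(t)^2\,dt\le\int(f^\sharp-f)\,w_B&=n\norm{v-u^\sharp}_1+\int f\,(w-w_B)\\
&\le C\delta+\norm{W-w_B}_2\le C\delta^{1/4}.
\end{align*}
Since $\norm f_2=1$, we also have $d(t)\le2|\{f>t\}|\le2t^{-2}$. Hence, for every $M>0$,
\[
\norm{f-f^\sharp}_1=\int_0^Md(t)\,dt+\int_M^\infty d(t)\,dt\le CM^{1/2}\delta^{1/8}+\frac2M.
\]
We choose $M=\delta^{-1/12}$, or let $M\to\infty$ if $\delta=0$.
\end{proof}

\section{Proof of Theorem \ref{solution}}\label{s5}

\begin{proof}[Proof of Theorem \ref{solution}]
Let $z\in H^1_0(\Omega\cup B)$ solve $-\Delta z=\max\{f,f^\sharp\}=f+(f^\sharp-f)_+$. By the maximum principle and \eqref{tal}, we have $u\le z$ and $u^\sharp\le v\le z$. Since $u$ and $u^\sharp$ have the same integral, \eqref{dual} gives
\[
\frac n2\norm{u-u^\sharp}_1=n\int(u^\sharp-u)_+\le n\int(z-u)=\int(f^\sharp-f)_+W+\int f\,(W-w).
\]
By Lemma \ref{union} and Theorem \ref{datum}, this is at most $\norm{f-f^\sharp}_1+\norm{W-w}_2\le C\delta^{1/12}$.
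\end{proof}

\section{Conclusions and open problems}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\alpha(\Omega)\le2$, Theorems \ref{domain}, \ref{datum} and \ref{solution} give
\[
\alpha^3(\Omega)+\left(\frac{\norm{u-u^\sharp(\cdot-\bar x)}_1}{|\Omega|^{\frac12+\frac2n}\norm f_2}\right)^{12}
+\left(\frac{\norm{f-f^\sharp(\cdot-\bar x)}_1}{|\Omega|^{\frac12}\norm f_2}\right)^{12}\le\big(2K_1^2+K_3^{12}+K_2^{12}\big)\,\delta.
\]
By \eqref{deficit}, the theorem follows with $c=(2K_1^2+K_3^{12}+K_2^{12})^{-1}$.
\end{proof}

\begin{remark}
The same proof allows $\alpha^2(\Omega)$ in place of $\alpha^3(\Omega)$, and $|\Omega|^{-1}\norm{v-u^\sharp}_1$ in place of $\norm{v-u^\sharp}_\infty$. The exponent in Theorem \ref{domain} is optimal: for $f\equiv1$, the quantity $\delta$ is a multiple of the Saint-Venant deficit, which is of order $\alpha^2(\Omega)$ on nearly spherical ellipsoids (see \cite{BDV}).

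A bound for $f-f^\sharp(\cdot-\bar x)$ in $L^m$ with $1\le m<2$, as in \cite{ABMP}, follows by interpolating Theorem \ref{datum} with $\norm{f-f^\sharp(\cdot-\bar x)}_2\le2\norm f_2$.
\end{remark}

\subsection*{Open problems}
\begin{itemize}
\item We do not expect the exponent $12$ to be optimal. For bounded data, the best exponent for $f$ is $2$. For data in $L^2$, $n\in\{2,3\}$ and the deficit \eqref{deficit}, the exponent $2$ is not admissible \cite{ALM}. What are the best exponents for $f$ and $u$ when $f\in L^2$?
\item A quantitative comparison result for Robin boundary conditions is proved in \cite{robin}. It would be interesting to adapt Lemma \ref{slicing} to that setting, and to the $p$-Laplacian.
\end{itemize}

\end{document}
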